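\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{The leading constant in the diameter tail of gravitational allocation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the diameter of the cell containing the origin in the gravitational allocation to a standard Poisson process in $\R^d$, $d\ge5$. We prove that
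$$ \theta_d\gamma_d-o(1)\le\frac{-\log\p(X>R)}{R(\log R)^{2-2/d}}\le\gamma_d+o(1),\qquad R\to\infty,$$
where $\gamma_d$ is explicit, $\theta_d>0$, and $\theta_d\to1$ as $d\to\infty$. The leading constant is thus determined up to a factor that tends to $1$ with the dimension, and it is asymptotic to $\sqrt{e/(2\pi d)}$. The upper bound on the tail due to Chatterjee, Peled, Peres and Romik has the power $1-2/d$ of the logarithm and an unspecified constant.
\end{abstract}

\noindent Subject classification: 60D05, 60F10.

\noindent Key words: Gravitational allocation, Poisson process, large deviations, propagation of smallness.

\tableofcontents

\section{Introduction}

Let $\cZ$ be a Poisson process of unit intensity in $\R^d$, $d\ge3$, and call its points {\bf stars}. They generate the force field
$$F(x)=\sum_{z\in\cZ,\ |z-x|\uparrow}\frac{z-x}{|z-x|^d}.$$
A {\bf flow curve} is a solution of $\dot Y=F(Y)$. The {\bf cell} of a star consists of the star and all points whose flow curves end at it. Chatterjee, Peled, Peres and Romik \cite{cppr} proved that almost surely the cells are bounded open sets of volume $1$ that cover almost all of $\R^d$. This partition is the {\bf gravitational allocation}. For $d\ge4$ their main theorem bounds the diameter $X$ of the cell containing the origin by
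\begin{equation}\label{eq:old}
\p(X>R)\le C\exp\big[-cR(\log R)^{1-2/d}\big],\qquad R>2.
\end{equation}
In \cite{cppr2} the same authors showed that $\p(X>R)=\exp(-R^{1+o(1)})$ for all $d\ge3$.

Allocation by a gradient flow was proposed by Sodin and Tsirelson \cite{st} for the zeros of the Gaussian entire function. For that model Nazarov, Sodin and Volberg \cite{nsv} showed that $-\log\p(X>R)$ lies between two constant multiples of $R(\log R)^{3/2}$. For the Poisson process, Mark\'o and Tim\'ar \cite{mt} constructed a different allocation with the optimal tail $\exp(-cR^d)$.

This paper concerns the leading term of $\log\p(X>R)$ for gravitational allocation, including its constant. Write $\kappa_d$ for the volume of the unit ball in $\R^d$, and put
$$\gamma_d=\min_{\rho>0}\Big(\kappa_{d-1}\rho^{d-1}+\frac1{2\pi\rho}\Big)
=\frac{d}{2\pi(d-1)}\big(2\pi(d-1)\kappa_{d-1}\big)^{1/d}.$$

\begin{thm}[The leading constant]\label{main}
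There are numbers $\theta_d\in(0,1]$, $d\ge5$, with $\lim_{d\to\infty}\theta_d=1$, such that for every $d\ge5$,
$$\theta_d\gamma_d\le\liminf_{R\to\infty}\frac{-\log\p(X>R)}{R(\log R)^{2-2/d}}
\le\limsup_{R\to\infty}\frac{-\log\p(X>R)}{R(\log R)^{2-2/d}}\le\gamma_d .$$
In particular, the lower and upper limits are both asymptotic to $\sqrt{e/(2\pi d)}$ as $d\to\infty$.
\end{thm}

The two sides come from the next two results. Let $E_R$ be the event that some cell of diameter greater than $R$ is contained in the ball $B(0,R^2)$.

\begin{thm}[Long cells are unlikely]\label{upper}
The quantity
$$\liminf_{R\to\infty}\frac{-\log\p(E_R)}{R(\log R)^{2-2/d}}$$
is at least $c\,\kappa_d^{1/d}$ for all $d\ge5$, with an absolute constant $c>0$. As $d\to\infty$ it is at least $(1-o(1))\kappa_d^{1/d}/2\pi$.
\end{thm}

\begin{thm}[Construction of a long cell]\label{lower}
Let $d\ge5$. With probability at least $\exp[-(\gamma_d+o(1))R(\log R)^{2-2/d}]$, some cell of diameter greater than $R$ meets $B(0,2)$.
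\end{thm}

\paragraph{Further remarks.}
{\bf (i)} We expect that one can take $\theta_d=1$ for every $d\ge5$. We do not prove this, nor that the limit exists for a fixed $d$. Dimensions $3$ and $4$, which have no stationary potential, are not treated.
\\
{\bf (ii)} Several ideas are borrowed. The upper bounds in \cite{nsv,cppr} also start from the fact that the force is small along most of a long flow curve. Long curves with an atypical potential are estimated in \cite{cppr2} more precisely than we need. The lower bound in \cite{cppr2} uses a tube that traps the backward flow, and suppresses the field of distant stars by matching moments; we use both devices. Lemma \ref{minor} is in the spirit of Yomdin's work on near-critical values \cite{yomdin}. Small ball costs of order $\log^2(1/\eps)$ are familiar for Gaussian processes analytic in a strip; see \cite{ailz} and its references.

\paragraph{A reading guide.}
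Sections \ref{secprelim} and \ref{secoutline} contain notation and sketches, and Section \ref{secderive} deduces Theorem \ref{main} from the other two theorems. Sections \ref{secscreen}--\ref{seclarge} prepare for the proof of Theorem \ref{upper} in Section \ref{secupper}. Section \ref{seclower} proves Theorem \ref{lower} and can be read directly after Section \ref{secprelim}.

\section{Preliminaries}\label{secprelim}

Throughout, $d\ge5$, $L=\log R$, and $R$ is sufficiently large in terms of all fixed parameters. Constants $C,c>0$ may depend on $d$ and on these parameters. Let
$$K(x)=\frac1{(d-2)|x|^{d-2}},\qquad\text{so that}\quad-\Delta K=d\kappa_d\delta_0 .$$
For $x\in\C^d$ we write $x^2=\sum x_i^2$, and we continue $K$ analytically as a power of $x^2$.

For a bounded set $A$ let $U(x|A)=-\int_AK(x-z)(d\cZ(z)-dz)$. By \cite[Section 7]{cppr}, almost surely $U(\cdot|B(0,T))$ converges as $T\to\infty$, locally uniformly off the stars, to a stationary {\bf potential} $U$ with $F=-\nabla U$. The function $U(\cdot|A^c)=U-U(\cdot|A)$ depends only on the stars outside $A$ and is harmonic in the interior of $A$. By the exponential formula for Poisson processes,
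\begin{equation}\label{eq:exp}
\E\exp\int f\,(d\cZ-dz)\le\exp\int f^2\qquad\text{if }|f|\le1,\ f\in L^2 .
\end{equation}

\begin{lem}\label{far}
If $A\supset B(x,q)$ is bounded, $q\ge2$ and $0<t\le1$, then
$$\p\Big(\sup_{B(x,q/4)}|U(\cdot|A^c)|>t\Big)\le2e^{-cqt^2}.$$
\end{lem}
\begin{proof}
For $y\in B(x,q/2)$ and $0\le\vartheta\le cq$, \eqref{eq:exp} gives $\E e^{\vartheta|U(y|A^c)|}\le2e^{C\vartheta^2/q}$. By harmonicity the supremum is at most $C$ times the average of $|U(\cdot|A^c)|$ over $B(x,q/2)$. Apply the inequalities of Jensen and Markov, with $\vartheta$ a small multiple of $qt$.
\end{proof}

\begin{lem}\label{remez}
Let $f$ be a $\C^d$-valued holomorphic function on $\{|t|\le T\}$, $T\ge2$, with $|f|\le B$, where $B\ge1$. If $\lambda>0$ and $|f|\le e^{-\lambda}$ on a subset of $[0,1]$ of measure $\alpha>0$, then
$|f(0)|\le3Be^{-\lambda}(4/\alpha)^{\lambda/\log T}$.
\end{lem}
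\begin{proof}
The Taylor polynomial of degree $q=\lfloor\lambda/\log T\rfloor$ is within $2Be^{-\lambda}$ of $f$ on $[0,1]$. By Remez's inequality \cite{be}, its maximum on $[0,1]$ is at most $(4/\alpha)^q$ times its supremum on the subset.
\end{proof}

\section{Proof outlines}\label{secoutline}

\paragraph{The constant $\gamma_d$.}
Emptying a tube of radius $r$ costs $\kappa_{d-1}r^{d-1}$ per unit length, on the logarithmic scale. The potential then has a ridge near the axis, and a flow curve can follow the ridge if its height is constant up to about $1/R$. The height is analytic in a strip of half-width $r$, so its component of frequency $\xi$ has size about $e^{-r|\xi|}$. Reducing all components to $e^{-L}$ costs $\frac1{2\pi}\int(L-r|\xi|)_+d\xi=L^2/2\pi r$ per unit length. The least value of the sum of the two costs is $\gamma_dL^{2-2/d}$.

\paragraph{The proof of Theorem \ref{upper}.}
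A long cell contains many points $x_j$ at which $\nabla U$ nearly vanishes and $U$ is nearly prescribed. Fixing these points to full precision in a union bound would lose a factor $d$. Instead we view the near-critical values as functions of the stars $z_l$. The differential of this map is essentially the matrix $(\nabla K(z_l-x_j))$, so we need lower bounds on its singular values.

A small singular value gives a signed measure on the $x_j$ whose field is tiny at almost all nearby stars. The set where the field is not tiny is therefore almost free of stars, and its volume cannot be large. We show that a measure with too few atoms per unit length cannot have such a field. In high dimension a crude bound on the volume suffices, since it is a nearly exact bound on the corresponding radius.

\section{Derivation of Theorem \ref{main}}\label{secderive}

By \eqref{eq:old}, $\p(X>R)\le\p(E_R)+e^{-R^2}$. Cells have volume $1$, so stationarity gives $\p(E_R)\le\kappa_dR^{2d}\,\p(X>R)$. For the same reason, the probability that some cell meets both $B(0,2)$ and the complement of $B(0,R^2)$ is at most
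$$\int_{\R^d}\p\big(X\ge\max(R^2,|x|)-2\big)\,dx\le e^{-R^2}.$$
Hence the bounds of Theorems \ref{upper} and \ref{lower} hold for $\p(X>R)$ as well. Finally, Stirling's formula gives $\gamma_d\sim\kappa_d^{1/d}/2\pi\sim\sqrt{e/(2\pi d)}$. \qed

\section{Screening of charges on a curve}\label{secscreen}

This section is deterministic. A {\bf charge} is a finite sum $\mu=\sum c_j\delta_{x_j}$ with real $c_j$. We put $\|\mu\|=\max|c_j|$ and $\phi_\mu=K*\mu$, and define the {\bf active set}
$$\cA(\mu,\lambda)=\{z:|\nabla\phi_\mu(z)|>e^{-\lambda}\}.$$
Fix $0<\eps\le1/100$, and set $\rho=4/\eps$, $G=16\rho\cdot8^{2/\eps}$ and $M=G/\eps$. These numbers do not depend on $d$.

\subsection{Separating the pieces of a charge}

\begin{lem}\label{sweep}
Let $H$ be compact and convex, of diameter at most $4M$, and let $0<p<p'$. Suppose that $|\nabla\phi_\mu|\le\tau$ on the shell $\mathcal S=\{p\le\dist(\cdot,H)\le p'\}$. Let $\mu'$ be the restriction of $\mu$ to $H'=\{\dist(\cdot,H)<p\}$. Then, with $C=C(d,M,p,p')$:\\
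(i) $|\nabla\phi_{\mu'}-1_{H'}\nabla\phi_\mu|\le C\tau$ off the atoms of $\mu$;\\
(ii) $|\int h\,d\mu'|\le C\tau\sup_{\mathcal S}|h|$ for every harmonic $h:\R^d\to\C$.
\end{lem}
\begin{proof}
Any two points of $\mathcal S$ are joined within $\mathcal S$ by a path of bounded length. So $|\phi_\mu-\phi_0|\le C\tau$ on $\mathcal S$ for some constant $\phi_0$. Let $\chi$ be a smooth cutoff with bounded derivatives, equal to $1$ on $H'$ and to $0$ outside $H'\cup\mathcal S$. Then
$$\Delta\big(\chi(\phi_\mu-\phi_0)\big)=d\kappa_d(g-\mu'),$$
where $g$ is supported in $\mathcal S$ and $|g|\le C\tau$. It follows that $\phi_{\mu'}=\chi(\phi_\mu-\phi_0)+K*g$ and $\int h\,d\mu'=\int hg$.
\end{proof}

\begin{lem}\label{decouple}
Let $H_i\subset\overline B(w_i,M)$, $1\le i\le m$, be compact convex sets with $\dist(H_i,H_{i'})\ge G|i-i'|$. Let $\mu=\sum\mu_i$, where $\|\mu_i\|\le1$ and $\mu_i$ has at most $L^2$ atoms, all within distance $1$ of $H_i$. If $\lambda\ge\eps L$ and, for some $i$, $\vol(\cA(\mu,\lambda)\cap B(w_i,3M))\le\kappa_d\rho^d$, then
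$$\cA(\mu_i,(1-\eps)\lambda)\subset\cA(\mu,\lambda)\cap B(w_i,2M).$$
\end{lem}
\begin{proof}
Let $G/3\le\dist(z,H_i)\le G/2$. By integration in polar coordinates about $z$, there is a unit vector $\omega$ such that $z+2\rho t\omega\notin\cA(\mu,\lambda)$ for a set of $t\in[0,1]$ of measure at least $1/2$.

Each atom $x$ of $\mu_{i'}$ satisfies $|z-x|\ge\frac G4\max(1,|i-i'|)$. The two roots of $u\mapsto(z+u\omega-x)^2$ have modulus $|z-x|$, so this quadratic has modulus at least $|z-x|^2/4$ for complex $|u|\le G/8$. Thus $\nabla\phi_\mu(z+2\rho t\omega)$ is holomorphic and bounded by $CL^2$ for $|t|\le8^{2/\eps}$. Lemma \ref{remez} gives $|\nabla\phi_\mu(z)|\le CL^2e^{-(1-\eps/2)\lambda}$. Now apply Lemma \ref{sweep}(i).
\end{proof}

\subsection{Charges that cannot be screened}

We use two choices of parameters, one for each assertion of Theorem \ref{upper}:
\begin{center}
\begin{tabular}{llll}
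(a) & $d\ge5$, & $n_0=1$, & $\sigma=\eps/6$;\\
(b) & $d\ge d_0(\eps)$, & $n_0=3M$, & $\sigma=(1-7\eps)M/\pi$.
\end{tabular}
\end{center}
Put $V=60dn_0/\eps$. In both cases $V\le\rho^d$, provided $d_0$ is large. Call $\mu$ {\bf $\lambda$-screened} if $\cA(\mu,\lambda)$ is contained in $B(0,2M)$ and has volume at most $V\kappa_d$.

\begin{prop}\label{screen}
Assume (a), or (b) with $d_0(\eps)$ sufficiently large, and let $L\ge L_0(d,\eps)$. On every curve $\Gamma\subset\overline B(0,M)$ from $0$ to $\partial B(0,M)$ one can choose at most $n_0L$ {\bf marked points} $p_j$ with the following property. For every $\lambda\in[\eps L,L]$ there is a set $S$ of $\lceil\sigma\lambda\rceil$ indices such that no charge
$$\mu=\sum_{j\in S}c_j\delta_{x_j},\qquad|x_j-p_j|\le L^{-2},\qquad\|\mu\|=1,$$
is $\lambda$-screened.
\end{prop}

\begin{proof}
Consider a subcurve from $b$ to $b+\ell\e$, where $|\e|=1$ and $\ell\le M$ is fixed. A {\bf $q$-comb} on it is a choice of points $p_0,\dots,p_{q-1}$ with $\e\cdot(p_j-b)=j\ell/q$. We always have $q=O(L)$. For a unit vector $\e'\perp\e$ put $\zeta(x)=\e\cdot x+i\e'\cdot x$. Holomorphic functions of $\zeta$ are harmonic.

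If $|x_j-p_j|\le L^{-2}$, the nodes $\zeta_j=\zeta(x_j)$ satisfy $|\zeta_j-\zeta_l|\ge|j-l|\ell/2q$. Hence $\prod_{l\ne j}|\zeta_j-\zeta_l|\ge(\ell/4e)^{q-1}$, and the Lagrange polynomials, defined by $P_j(\zeta_l)=\delta_{jl}$, obey
\begin{equation}\label{eq:lagrange}
|P_j(\zeta(z))|\le(60M/\ell)^q\qquad\text{for }|z|\le3M .
\end{equation}
In each case below we assume that $\mu$ is screened, fix $j$ with $|c_j|=1$, and derive a contradiction.

Under (a), mark a comb on $\Gamma$ with $q=\lceil\eps L/6\rceil$, and let $S$ be any set of the required size. Lemma \ref{sweep}(ii), with $H=\overline B(0,2M)$ and $h=P_j(\zeta)$, gives $1\le Ce^{-\eps L}60^q$. This is false for large $L$.

Now assume (b). We choose constants, all independent of $d$, in the following order. Let $2\alpha$ be the length of $I_\eps=\{t\in[0,1]:\sin\frac{\pi t}2\ge\frac1{1+\eps}\}$, and let $T=(4/\alpha)^{1/\eps}$. Take $\delta\le\eps/3M$ so that $\delta M^2e^{\pi T}$ is less than a small absolute constant. Put
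$$\vartheta=\frac\eps{20M^2},\qquad\vartheta'=\frac{\vartheta\delta^2}{2\log(1200M/\delta)},\qquad k=\lceil M/\vartheta'\rceil .$$

\medskip\noindent{\bf Case 1: $\Gamma$ contains $k$ points $b_1,\dots,b_k$ at mutual distances at least $\delta$.}
For each $\nu\le k$ take a subcurve in $\overline B(b_\nu,\delta/20)$ from $b_\nu$ to a boundary point $b_\nu+\frac\delta{20}\e_\nu$. Mark a comb on it with $q=\lceil\vartheta'L\rceil$. The number $kq$ of marked points lies between $ML$ and $3ML$. Let $S$ be any set of the required size.

Let $\Pi$ be the orthogonal projection onto the span $E$ of all the $b_\nu$ and $\e_\nu$. For $d\ge4k$ there is a linear isometry $J:E\to E^\perp$. Holomorphic functions of $Z(x)=\Pi x+iJ^*x$ are harmonic. Suppose that $x_j$ belongs to the $\nu$th comb, and let
$$h=\exp\big(-\vartheta L(Z-b_\nu)^2\big)\,P_j(\e_\nu\cdot Z),$$
where $P_j$ is the Lagrange polynomial of that comb, with $\e'=J\e_\nu$.

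The function $h$ vanishes at the other atoms of the same comb. At $x_j$ we have $|(Z-b_\nu)^2|\le\delta^2/100$. At atoms of the other combs, $\re(Z-b_\nu)^2\ge(0.9\delta)^2-(0.1\delta)^2=0.8\delta^2$. On $B(0,3M)$ we have $|(Z-b_\nu)^2|\le16M^2$. So \eqref{eq:lagrange} and Lemma \ref{sweep}(ii) give
$$e^{-\vartheta\delta^2L/100}\le Ce^{\vartheta\delta^2L/2}\big(Le^{-0.8\vartheta\delta^2L}+e^{-\eps L/5}\big).$$
Since $\eps/5\ge\vartheta\delta^2$, this is false for large $L$.

\medskip\noindent{\bf Case 2: there are no such points.}
Then $\Gamma$ lies within distance $\delta$ of a $k$-dimensional subspace $E$ that contains its endpoint $M\e$. Write $z=z'+z''$ with $z'\in E$ and $z''\perp E$, and take $\e'\perp E$ in the definition of $\zeta$. Mark a $\lceil2ML\rceil$-comb on $\Gamma$. Given $\lambda$, let $q=\lceil\sigma\lambda\rceil\le ML/3$. For $0\le l<q$ select a marked point whose $\e$-coordinate is within $1/2L$ of $lM/q$. These points form $S$. After relabelling,
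\begin{equation}\label{eq:nodes}
|\re\zeta_l-lM/q|\le M/4q,\qquad|\im\zeta_l|\le|x_l''|\le2\delta .
\end{equation}

We first show that
\begin{equation}\label{eq:small}
|\nabla\phi_\mu(z)|\le CLe^{-(1-\eps)\lambda}\qquad\text{whenever }|z''|\ge1+3\eps .
\end{equation}
We may assume $|z|\le2M$. Let $w$ be uniformly distributed on
$$W=\big\{w:\ |w'|\le\delta,\ \ (1-\delta)|z''|\le|w''|\le|z''|,\ \ |w''\cdot z''|\le\delta|z''|^2\big\},$$
and put $z(t)=z'+z''\cos\frac{\pi t}2+w\sin\frac{\pi t}2$. The volume of a high-dimensional ball concentrates near its boundary and near any equator. So for large $d$ we have $\vol(W)\ge\frac12\kappa_k\delta^k\kappa_{d-k}|z''|^{d-k}$. For $t\in I_\eps$ it follows that
$$\p\big(z(t)\in\cA(\mu,\lambda)\big)\le\frac{2V\kappa_d(1+\eps)^d}{\kappa_k\delta^k\kappa_{d-k}(1+3\eps)^{d-k}}\le\frac12$$
if $d_0$ is large, because $V$ is linear in $d$ and $\kappa_d\le\kappa_{d-k}$. Fix $w$ such that $z(t)\notin\cA(\mu,\lambda)$ for a set of $t\in I_\eps$ of measure at least $\alpha$. For complex $|t|\le T$ and every atom $x$,
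$$(z(t)-x)^2=|z'-x'|^2+|z''|^2+O(\delta M^2e^{\pi T}),$$
with an absolute implied constant. By the choice of $\delta$ the real part is at least $1/2$. Hence $\nabla\phi_\mu(z(t))$ is holomorphic and bounded by $CL$ on this disc, and Lemma \ref{remez} proves \eqref{eq:small}.

We now test $\mu$ against
$$h=\prod_{l\ne j}2\sin\frac{\pi(\zeta-\zeta_l)}M .$$
We have $|\sin u|\ge|\sin\re u|$ and $\prod_{l=1}^{q-1}2\sin(\pi l/q)=q$. With \eqref{eq:nodes} and the concavity of the sine, these give
$$|h(x_j)|\ge q\prod_{1\le l\le q/2}\Big(1-\frac1{2l}\Big)^2\ge\frac12 .$$

To bound $h$ from above, let $|\im\zeta|=1+4\eps$. The function $\log|\sin(\pi u/M)|$ has gradient at most $3$ where $|\im u|\ge1/2$. So replacing each $\zeta_l$ by $lM/q$ changes $\log|h|$ by at most $9\delta q\le\pi\eps q/M$. After this replacement the product over all $l$ equals $\pm2\sin(\pi q\zeta/M)$, and the omitted factor has modulus at least $1/M$. By periodicity and the maximum principle,
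$$|h|\le2Me^{(1+5\eps)\pi q/M}\le Ce^{(1-2\eps)\lambda}\qquad\text{for }|\im\zeta|\le1+4\eps .$$
Apply Lemma \ref{sweep}(ii) with $H=\{|z|\le2M,\ |\e'\cdot z|\le1+3\eps\}$, $p=\eps/2$ and $p'=\eps$. By \eqref{eq:small} and screening we get $1/2\le CLe^{-\eps\lambda}$, which is false for large $L$.
\end{proof}

\section{Near-critical values of polynomials}\label{secminor}

Fix a degree $k$. Let $\Sigma$ be the set of real polynomials $P$ on $\R^d$ of degree at most $k$ such that $|P(y)|\le1$ and $|\nabla P(y)|\le1$ for some $y\in[0,1]^d$. This set is semialgebraic, and such a point $y=Y(P)$ can be chosen as a semialgebraic function of $P$ \cite[Chapter 6]{vdd}. We fix one such choice.

\begin{lem}\label{minor}
Let $P_1(y;z),\dots,P_\nu(y;z)$ be polynomials of degree at most $k$ on $\R^d\times\R^\nu$. Let $Z=\{z:P_j(\cdot;z)\in\Sigma\text{ for all }j\}$ and $y_j(z)=Y(P_j(\cdot;z))$. Then
$$\int_Z\Big|\det\Big(\frac{\partial P_j}{\partial z_l}(y_j(z);z)\Big)_{j,l}\Big|\,dz\le C^\nu,\qquad C=C(d,k).$$
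\end{lem}
\begin{proof}
Let $\Phi_0(P)=P(Y(P))$, and let $\Phi_1,\dots,\Phi_d$ be the coordinates of $Y$. The functions $f_{j,i}(z)=\Phi_i(P_j(\cdot;z))$ take values in $[-1,1]$. They are semialgebraic, hence $C^1$ on an open subset of $Z$ of full measure. There the $j$th row of the matrix equals
$$\nabla f_{j,0}-\sum_{i=1}^d\frac{\partial P_j}{\partial y_i}(y_j(z);z)\,\nabla f_{j,i},$$
and the coefficients have modulus at most $1$. By multilinearity, the determinant is bounded by the sum of the absolute Jacobians of the $(d+1)^\nu$ maps $f=(f_{j,i_j})_{j\le\nu}$. By the area formula, it suffices to show that each $t\in[-1,1]^\nu$ has at most $C^\nu$ regular preimages under such a map, outside a fixed null set.

The graph of $\Phi_i$ is described by the signs of finitely many polynomials $Q(P,u)$. Its fibre over $P$ is a single point. So one of these polynomials vanishes at $u=\Phi_i(P)$ without vanishing identically in $u$. That polynomial, or one of its $u$-derivatives, has a simple root there. This gives a finite list of polynomials that depends only on $d$ and $k$.

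Split $Z$ into at most $C^\nu$ semialgebraic parts, according to which member $Q_j$ of the list has $f_{j,i_j}(z)$ as a simple root. Discard their boundaries. Within a part, a regular preimage of $t$ is a nondegenerate solution of the system
$$Q_j(P_j(\cdot;z),t_j)=0,\qquad1\le j\le\nu .$$
These equations have bounded degree, so by B\'ezout's theorem there are at most $C^\nu$ such solutions.
\end{proof}

\section{Large deviations estimates}\label{seclarge}

Keep the parameters of Section \ref{secscreen}, in case (a) or (b). Fix $0<\eta<1/10$ and define
$$r=\Big(\frac{L^2}{\kappa_d}\Big)^{1/d},\quad m=\Big\lfloor\frac{(1-\eps)R}{(M+G)r}\Big\rfloor,\quad s=R^{-\eta/2d},\quad a=s^2,\quad\beta=R^{3\eta-1}.$$
An {\bf $a$-cube} is a cube of the grid $a\Z^d$. Let $\mathbf Q$ be the union of the $a$-cubes that meet $B(0,R^3)$. A unit cube of the grid $\Z^d$ is {\bf crowded} if it holds at least $s^{-1/2}$ stars. We use three typical events.

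\begin{itemize}
\item[$\Omega_1$:] There are at most $2\vol(\mathbf Q)$ stars in $\mathbf Q$, and $|U(\cdot|\mathbf Q^c)|\le1$ on $B(0,R^3/4)$.
\item[$\Omega_2$:] Fewer than $R/L^2$ crowded cubes meet $B(0,2R^2)$. Moreover, every curve in $B(0,R^2)\setminus\cZ$ of diameter at least $R/L$ has a point where $|U|\le R^\eta$.
\item[$\Omega_3$:] The following holds for every set $\mathbf B=\bigcup_{i\le m}B(\bar w_i,4Mr)$ with $\bar w_i\in\Z^d\cap B(0,2R^2)$, every charge $\mu$ on $B(0,2R^2)$ with at most $n_0mL$ atoms and $\|\mu\|\le1$, and every $t\in[R^{-1},1]$. If $|\nabla\phi_\mu|>t$ at no more than $m$ stars of $\mathbf B$, then
$$\vol\{z\in\mathbf B:|\nabla\phi_\mu(z)|>2t\}\le9dn_0mL^2 .$$
\end{itemize}
On $\Omega_1$, at points of $B(0,2R^2)$ at distance at least $s$ from $\cZ$, the derivatives of order $k$ satisfy
\begin{equation}\label{eq:deriv}
|D_kU|\le C_kR^{3d}s^{2-d-k}.
\end{equation}

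\begin{lem}\label{typical}
$\p((\Omega_1\cap\Omega_2)^c)\le e^{-R^{1+c}}$ and $\p(\Omega_3^c)\le e^{-n_0mL^2}$.
\end{lem}
\begin{proof}
Lemma \ref{far} and the Poisson tail bound give $\p(\Omega_1^c)\le e^{-R^2}$. Let $m'=\lceil R/L^2\rceil$. The probability that $m'$ crowded cubes meet $B(0,2R^2)$ is at most $(CR^{2d}\exp(-s^{-1/2}))^{m'}\le e^{-R^{1+c}}$.

Suppose that neither of these events occurs, and that $|U|>R^\eta$ on a curve as in $\Omega_2$. Then $U$ has constant sign on it. The curve crosses $cR/L$ consecutive slabs of unit width orthogonal to some coordinate axis. We can select $m'$ of these slabs at distance more than $3$ from the crowded cubes just counted. In each, take a subcurve of diameter $1$. It cannot be covered by the balls of radius $2s$ around the $O(s^{-1/2})$ nearby stars. Choose an uncovered point and round it to a point $x_j\in R^{-5d}\Z^d$. By \eqref{eq:deriv} this changes $U$ by $o(1)$. Consequently
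$$\Big|\int f\,(d\cZ-dz)\Big|\ge\frac{m'R^\eta}2,\qquad\text{where }f(z)=\sum_{j=1}^{m'}K(x_j-z)1_{\{|x_j-z|>s\}} .$$
Each slab holds at most three of the $x_j$, and $K*K(x)=C|x|^{4-d}$. Hence $f\le Cs^{2-d}$ and $\int f^2\le Cm'Ls^{4-d}$. For fixed $(x_j)$, applying \eqref{eq:exp} to $\pm cs^{d-2}f$ bounds the probability of the last display by $\exp(-m'R^{\eta/2})$. There are at most $R^{Cm'}$ choices of $(x_j)$. This proves the first claim.

For $\Omega_3$, round the atoms of $\mu$ to $R^{-3}\Z^d$, and round its weights and the number $3t/2$ to $R^{-3}\Z$. Call the results $\mu'$ and $t'$. Let $A$ be the set of points of $\mathbf B$ at distance at least $1$ from the rounded atoms at which $|\nabla\phi_{\mu'}|>t'$. At such a distance the two gradients differ by $o(1/R)$, and the excluded unit balls have total volume $O(mL)$. So if $\Omega_3$ fails, one of the sets $A$ has volume at least $v=8dn_0mL^2$ and contains at most $m$ stars. For a given set this has probability at most $e^{-v}(ev/m)^m$. The number of sets is at most $R^{6dn_0mL+Cm}$, and the second claim follows.
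\end{proof}

\section{Proof of Theorem \ref{upper}}\label{secupper}

\subsection{Reduction to a discrete set of patterns}

A {\bf chain} is a sequence of curves $\Gamma_i$, where $\Gamma_i$ runs from a point $w_i$ to $\partial B(w_i,Mr)$ inside a compact convex set $H_i\subset\overline B(w_i,Mr)$, and
$$\dist(H_i,H_{i'})\ge Gr|i-i'|,\qquad|w_i-w_{i'}|\ge Mr|i-i'| .$$
After translation and scaling by $r$, Proposition \ref{screen} provides marked points $p_{ij}\in\Gamma_i$.

A {\bf pattern} specifies, for each $i\le m$, a point $\bar w_i\in\Z^d$, a number $v_i\in R^{-1}\Z\cap[-R,R]$, and a list of $a$-cubes $Q_{ij}$. We require that there be a chain of $m$ curves in $B(0,R^2)$ with $|w_i-\bar w_i|\le d$, such that the list has one cube $Q_{ij}\subset B(p_{ij},rL^{-2})$ for each marked point. Since $a^{-d}=R^\eta$, the number of patterns is at most
\begin{equation}\label{eq:count}
R^{Cm}(CL^2R^\eta)^{n_0mL}\le\exp(2\eta n_0mL^2).
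\end{equation}
Given a pattern, let $\mathbf B=\bigcup_iB(\bar w_i,4Mr)$, and let $z_1,\dots,z_N$ be the stars in the $a$-cubes that meet $\mathbf B$. The pattern is {\bf realized} if:
\begin{itemize}
\item[(1)] $\Omega_1$ holds, $N\le mR^\eta$, and every $a$-cube containing a star is at distance at least $s$ from all the $Q_{ij}$;
\item[(2)] each $Q_{ij}$ contains a point at which $|U-v_i|\le\beta$ and $|\nabla U|\le\beta$.
\end{itemize}

\begin{lem}\label{realized}
On $E_R\cap\Omega_1\cap\Omega_2$, some pattern is realized.
\end{lem}
\begin{proof}
Take $x,x'$ in the cell with $|x'-x|>R$, and let $\e$ be the direction of $x'-x$. Their two flow curves form a path in $B(0,R^2)$ from $x$ to $x'$ through the star. For $0\le i<\lfloor R/((M+G)r)\rfloor$, let $w_i$ be the last point of the path with $\e\cdot(w_i-x)=i(M+G)r$. Let $\Gamma_i$ be the path from $w_i$ until it first reaches $\partial B(w_i,Mr)$. These curves form a chain, with half-balls as the sets $H_i$.

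We discard three kinds of curves. First, $U$ is monotone on flow curves. So by $\Omega_2$ the part of the path where $|U|>R^\eta$, including the star, consists of at most three subpaths of diameter at most $2R/L$. Discard the $\Gamma_i$ that meet them. The total variation of $U$ on the remaining curves is at most $4R^\eta$. Second, discard the at most $4R^{1-\eta}$ curves with $\int_{\Gamma_i}|F|\,|dx|>R^{2\eta-1}$. Third, discard those for which $B(w_i,5Mr)$ meets a crowded cube. In all, $o(R/r)$ curves are lost, so a chain of $m$ curves remains.

There are $O(L^2s^{-1/2})$ stars in each remaining ball $B(w_i,5Mr)$. Hence the part of $\Gamma_i\cap B(p_{ij},rL^{-2}/2)$ at distance at least $2s$ from $\cZ$ has length at least $L^{-2}$. It therefore contains a point where $|F|\le\beta$. Let $Q_{ij}$ be the $a$-cube of that point, and obtain $\bar w_i$ and $v_i$ by rounding $w_i$ and $U(w_i)$.
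\end{proof}

\subsection{Counting singular values}

Fix a pattern, and let $n\le n_0mL$ be its number of cubes. For points $x_{ij}\in Q_{ij}$ define $\mathbf J:\R^n\to\R^{dN}$ by
$$\mathbf Jc=\Big(\sum_{i,j}c_{ij}\nabla K(z_l-x_{ij})\Big)_{l\le N}.$$

\begin{lem}\label{singular}
Assume (1) and $\Omega_3$. For all points $x_{ij}\in Q_{ij}$ and all $\lambda\in[2\eps L,L]$, at least $(1-3\eps)\sigma m\lambda$ singular values of $\mathbf J$ are $\ge e^{-\lambda}$.
\end{lem}
\begin{proof}
Let $\lambda'=(1-2\eps)\lambda$ and $q=\lceil\sigma\lambda'\rceil$. Let $S_i$ be the index set given by Proposition \ref{screen} for $\Gamma_i$ and $\lambda'$. If the claim fails, then $|\mathbf Jc|\le e^{-\lambda}|c|$ on a subspace of codimension less than $(1-\eps)mq$. The vectors in it that are supported on $\bigcup_iS_i$ form a space of dimension greater than $\eps mq$.

Let $c$ be an extreme point of the intersection of this space with $[-1,1]^n$. More than $\eps mq$ of its coordinates have modulus $1$. So the charges $\mu_i=\sum_jc_{ij}\delta_{x_{ij}}$ satisfy $\|\mu_i\|=1$ for more than $\eps m$ values of $i$.

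Put $\mu=\sum\mu_i$ and $t=Le^{-\lambda}$. Since $\sum_l|\nabla\phi_\mu(z_l)|^2\le ne^{-2\lambda}$, we have $|\nabla\phi_\mu|>t$ at no more than $n/L^2\le m$ stars of $\mathbf B$. Thus the volume bound in $\Omega_3$ applies. No point lies in more than six of the balls $B(w_i,3Mr)\subset\mathbf B$. Hence there is an $i$ with $\|\mu_i\|=1$ and
$$\vol\{z\in B(w_i,3Mr):|\nabla\phi_\mu(z)|>2t\}\le VL^2=V\kappa_dr^d .$$
Move $w_i$ to the origin and divide lengths by $r$, keeping the weights. Gradients are multiplied by $r^{d-1}$, and $2tr^{d-1}\le e^{-(1-\eps)\lambda}$. By Lemma \ref{decouple}, applied with $(1-\eps)\lambda$, the rescaled $\mu_i$ is $\lambda'$-screened. This contradicts Proposition \ref{screen}.
\end{proof}

\subsection{The probability that a pattern is realized}

Fix a pattern. Condition on the number of stars in each $a$-cube meeting $\mathbf B$, and on all other stars. This decides whether (1) holds, and we assume that it does. The stars $z_1,\dots,z_N$ may now be taken independent and uniform in their cubes. Write $z=(z_1,\dots,z_N)$.

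On $Q_{ij}$ we have $U(x)=U^*(x)-\sum_lK(x-z_l)$, where $U^*$ is fixed by the conditioning and satisfies \eqref{eq:deriv}. Replace each term by its Taylor polynomial of degree $k$ in $x$, or in $(x,z_l)$, at the centres of the cubes. Since $a/s=s$, we can choose $k=k(d,\eta)$ so that the total error and its first derivatives are at most $R^{-10}$. Subtract $v_i$, divide by $2\beta$, and parametrize $Q_{ij}$ by $y\in[0,1]^d$. Call the resulting polynomial $P_{ij}(y;z)$.

Condition (2) implies that $z$ lies in the set $Z$ where all $P_{ij}(\cdot;z)\in\Sigma$. For $z\in Z$, let $\mathbf M$ be the $dN\times n$ matrix of partial derivatives of the $P_{ij}$ in the coordinates of $z$, evaluated at the points $Y(P_{ij}(\cdot;z))$. Let $x_{ij}$ be the corresponding points of $Q_{ij}$. Then $\mathbf M$ differs from $-\mathbf J/2\beta$ by at most $1$ in operator norm.

For $\lambda\le(1-4\eta)L$, a singular value of $\mathbf J$ that is at least $e^{-\lambda}$ therefore gives one of $\mathbf M$ that is at least $e^{(1-4\eta)L-\lambda}$. Put $\mathbf D=\det(I+\mathbf M^T\mathbf M)^{1/2}$. On $\Omega_3$, Lemma \ref{singular} yields
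$$\log\mathbf D\ge\int_{2\eps L}^{(1-4\eta)L}(1-3\eps)\sigma m\lambda\,d\lambda=\Theta mL^2,\qquad
\Theta=\frac\sigma2(1-3\eps)\big((1-4\eta)^2-4\eps^2\big).$$

On the other hand, by the Cauchy--Binet formula $\mathbf D$ is at most the sum of the moduli of all $\binom{dN+n}n$ square minors of $\mathbf M$, the empty one included. For a minor of order $\nu$, freeze the coordinates of $z$ that do not index its rows and apply Lemma \ref{minor}. The remaining coordinates have density $a^{-\nu}$. Hence
$$\E[1_Z\mathbf D]\le\binom{dN+n}n(C/a)^n\le\exp(2\eta n_0mL^2).$$

Markov's inequality, \eqref{eq:count}, and Lemmas \ref{typical} and \ref{realized} now give
$$\p(E_R)\le e^{-R^{1+c}}+e^{-n_0mL^2}+e^{-(\Theta-4\eta n_0)mL^2}.$$
Here $\Theta\le n_0$ and $mL^2\sim\frac{1-\eps}{(1+\eps)M}\kappa_d^{1/d}RL^{2-2/d}$. Letting $R\to\infty$ and then $\eta\to0$, we obtain
$$\liminf_{R\to\infty}\frac{-\log\p(E_R)}{RL^{2-2/d}}\ge(1-6\eps)\frac\sigma{2M}\,\kappa_d^{1/d}.$$
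Case (a) with $\eps=1/100$ gives the first assertion of Theorem \ref{upper}. In case (b) the right side is at least $(1-13\eps)\kappa_d^{1/d}/2\pi$, which gives the second. \qed

\section{Proof of Theorem \ref{lower}}\label{seclower}

The parameters of the previous sections are no longer in use. Fix $0<\eta<1/20$, let $\rho$ be the minimizer in the definition of $\gamma_d$, and put
$$r=\rho L^{2/d},\qquad h=\frac r{10L},\qquad\Lambda=L^{C_1},\qquad\tau=\Lambda^{-2},\qquad\beta=\frac{\Lambda^{-4}}R .$$
We write $f\preceq g$ if $|f|\le L^{C_2}g$ for large $R$, where $C_2$ depends only on $d$. The constant $C_1$ is chosen much larger than all these exponents. Points are written as $x=(t,y)\in\R\times\R^{d-1}$.

\subsection{The stars outside a tube}

\begin{lem}\label{quiet}
There are an interval $I\supset[-\eta R,R+\eta R]$ of length at most $(1+3\eta)R$ and a set $D$ with $B(0,r)\subset D\subset B(0,(1+\eta)r)\subset\R^{d-1}$, invariant under permutations and sign changes of the coordinates, with the following property. Let $\cT=I\times D$. With probability at least $\exp(-o(RL^2/r))$, the function $U(\cdot|\cT^c)$ extends holomorphically, with modulus at most $\Lambda^{-4}$, to the complex region
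\begin{equation}\label{eq:region}
-\eta R/2\le\re t\le R+\eta R/2,\qquad|\im t|\le(1-2\eta)r,\qquad|y|\le1 .
\end{equation}
\end{lem}
\begin{proof}
Choose powers of two $r_0\in[2r,4r)$, $\ell_0\in[\sqrt r,2\sqrt r)$ and $q\in[\Lambda^{11},2\Lambda^{11})$. Tile $[-r_0,r_0]^{d-1}$ by dyadic cubes of side $\ell_0$. For $j\ge1$ with $2^jr_0\le q$, tile $\{2^{j-1}r_0<\|y\|_\infty\le2^jr_0\}$ by dyadic cubes of side $2^j\ell_0$. Let $D$ be the union of the tiles meeting $B(0,r)$. Take the endpoints of $I$ to be multiples of the largest side. Then $I\times([-q,q]^{d-1}\setminus D)$ splits into $O(Rr^{d/2-1})=O(RL/r)$ cubes. The side of each is at most $Cr^{-1/2}$ times its distance from the axis.

Fix a large integer $k$. Call such a cube $Q$, with side $\ell$ and centre $z_Q$, {\bf balanced} if it holds exactly $\ell^d$ stars and
$$\Big|\int_Q\Big(\frac{z-z_Q}\ell\Big)^\alpha(d\cZ-dz)\Big|\le r^{-k}\qquad\text{for }1\le|\alpha|\le k .$$
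At a uniform point of $Q$, the vector of these monomials has a law that does not depend on $Q$. Its covariance is nonsingular, and its characteristic function is $O(|\xi|^{-1/k})$ by van der Corput's estimate \cite[Chapter VIII]{stein}. So the local limit theorem for densities \cite[Section 19]{br} applies: the density of the normalized sum converges uniformly to a Gaussian density. Since $\sqrt r\le\ell\le q$, each cube is balanced with probability at least $L^{-C}$. All of them are balanced with probability at least $\exp(-CRL\log L/r)$.

For $x$ in \eqref{eq:region} and $z$ in one of the cubes, $\re(x-z)^2\ge c|\re x-z|^2$. By Taylor expansion in $z$, a balanced cube has
$$|U(x|Q)|\le Cr^{-k/2}\int_Q|\re x-z|^{2-d}dz .$$
The sum over all cubes is at most $Cq^2r^{-k/2}$, which is less than $\Lambda^{-4}/2$ if $k$ is large.

The stars outside $I\times[-q,q]^{d-1}$ are independent of those in the cubes. By Lemma \ref{far} and a union bound, with probability $1-o(1)$ their potential is at most $\Lambda^{-5}$ on all the balls $B((j,0),q/4)$ with $j\in\Z\cap[-\eta R/2,R+\eta R/2]$. By the Poisson formula it then extends, with modulus at most $C\Lambda^{-5}$, to the concentric complex balls of radius $cq$. These cover \eqref{eq:region}.
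\end{proof}

From now on we fix a configuration outside $\cT$ with the property in Lemma \ref{quiet}.

\subsection{A row of stars and the ridge of the potential}

Let $U_0(y)=\int_{\R\times D}K((0,y)-z)\,dz$ and $A=d\kappa_d/(d-1)$. The function $U_0+A|y|^2/2$ is harmonic and $O(r^2)$ on $B(0,r)$. By symmetry its first and second derivatives vanish at $0$. Let $\e$ be a coordinate vector of $\R^{d-1}$, and put
$$U_1(y)=U_0(y)-\frac1h\int_\R K\big(t,y-(1-3\eta)r\e\big)\,dt .$$
For complex $|y|\le1$ the first two derivatives of the last term are $O(r/L)=o(1)$. So $U_1$ has Hessian $-A\,\mathrm{Id}+o(1)$ there, and it has a critical point of size $o(1)$. By symmetry this point is a multiple of $\e$. We move the origin of the $y$-coordinates to it. The point $(1-3\eta)r\e$ becomes $b\e$, with $b=(1-3\eta)r+o(1)$.

Let $\cJ$ be the set of integers $j$ with $[jh-1,jh+1]\subset I$, and let $n=|\cJ|\le(1+3\eta)R/h$. We consider configurations in which the stars of $\cT$ are exactly the points
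\begin{equation}\label{eq:row}
z_j=(jh,(b+p_j)\e)+\omega_j\quad(j\in\cJ),\qquad|p_j|\le\tau,\quad\omega_j\perp(0,\e),\quad|\omega_j|\le\Lambda^{-4}.
\end{equation}
We fix $(\omega_j)$ and vary $p=(p_j)$. For $j\notin\cJ$ put $z_j=(jh,b\e)$. Then
$$U(x)=U_0(y)-\sum_{j\in\Z}K(x-z_j)+E(x).$$
Here $E$ does not depend on $p$. It is the sum of $U(\cdot|\cT^c)$ and terms $\preceq R^{3-d}$ coming from beyond the ends of $I$. So $|E|\le2\Lambda^{-4}$ for $t$ in the rectangle of \eqref{eq:region} and complex $|y|\le h$.

We will work on the infinite strip
$$S=\{|\im t|\le b_1\},\qquad b_1=b-\frac h\pi\log\Lambda .$$
Represent $E(t,y)+\beta t$ by Cauchy's formula on the boundary of the rectangle, with kernel $e^{-(u-t)^2/r^2}/(u-t)$. Let $\tilde E$ be the contribution of the two horizontal sides. It is holomorphic and $O(\Lambda^{-4})$ on $S\times\{|y|\le h\}$, and real at real points. Define $\tilde U$ by replacing $E$ with $\tilde E$ in the formula for $U$. The vertical sides contribute so little that
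\begin{equation}\label{eq:tilde}
\nabla U=\nabla(\tilde U-\beta t)+O(e^{-R})\qquad\text{for real }0\le t\le R+1,\ |y|\le h/2 .
\end{equation}

For $|\im t|\le b-5h$ and complex $|y|\le3h$ we have $t^2+(y-b\e)^2=(b'+it)(b'-it)$ with $|b'-b|\le4h$. Both factors have real part at least $h$. So $K(t,y-b\e)$ is holomorphic there, and it and its first two derivatives are $\preceq(1+|\re t|)^{-3}$. In particular
$$U_{\rm per}(t,y)=U_0(y)-\sum_{j\in\Z}K(t-jh,y-b\e)\preceq1$$
on this region. This function has period $h$ in $t$ and mean $U_1(y)$, so its Fourier series gives $U_{\rm per}-U_1\preceq\Lambda^{-2}$ for $t\in S$. Consequently
$$\tilde U-U_1\preceq\Lambda^{-2}\qquad\text{on }S\times\{|y|\le h\}.$$

By Cauchy's estimates, $y\mapsto y+A^{-1}\nabla_y\tilde U(t,y)$ is a contraction of $\{|y|\le h/2\}$. Hence $\nabla_y\tilde U=0$ has a unique solution $y(t)\preceq\Lambda^{-2}$ there. It is holomorphic in $t\in S$, real for real $t$, and smooth in $p$. The height of this ridge is
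$$v_p(t)=\tilde U(t,y(t))-U_1(0)\preceq\Lambda^{-2}.$$
Let $g(t)=b(t^2+b^2)^{-d/2}$. Since $y(t)$ is a critical point, on $S$ we have
\begin{equation}\label{eq:ridge}
v_0(t)-\big(U_{\rm per}(t,0)-U_1(0)\big)\preceq\Lambda^{-4},\qquad
\frac{\partial v_p(t)}{\partial p_j}-g(t-jh)\preceq\frac{\Lambda^{-2}}{(1+|\re t-jh|)^3}.
\end{equation}

\subsection{Flattening the ridge}

\begin{lem}\label{flat}
The set of $p\in[-\tau,\tau]^\cJ$ such that $|v_p'|\le\beta/3$ on $[0,R+1]$ has volume at least
$\Lambda^{-6n}\exp(-nhL^2/2\pi b)$.
\end{lem}
\begin{proof}
We change variables so that $v_p$ becomes linear up to a negligible error, and then solve the linear problem.

\medskip\noindent{\bf Step 1: the change of variables.}
The standard integral formula for the Bessel function $K_{(d-1)/2}$ gives
$$\hat g(\xi)=\int g(t)e^{-i\xi t}dt=c_db^{2-d}e^{-b|\xi|}\int_0^\infty e^{-u}\big(u(u+2b|\xi|)\big)^{d/2-1}du,\qquad c_d>0.$$
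Thus $1/\hat g$ and its derivative are $\preceq e^{b|\xi|}$ for $|\xi|\le2\pi/h$.

If $f$ is bounded and holomorphic on $S$, a Fourier multiplier $\mathbf m$ acts on $f$ by convolving $f(\cdot+ib_1)+f(\cdot-ib_1)$ with the inverse transform of $\mathbf m(\xi)/(2\cosh b_1\xi)$. The $L^1$ norm of a function is bounded by a constant times the $H^1$ norm of its transform. So on $\R$ the result is at most
\begin{equation}\label{eq:mult}
C\,\|\mathbf m(\xi)/\cosh b_1\xi\|_{H^1}\,\sup_S|f| .
\end{equation}

Fix a smooth even function $\chi$, supported in $[-\frac{3\pi}2,\frac{3\pi}2]$ and equal to $1$ on $[-\frac\pi2,\frac\pi2]$, with $\sum_l\chi(\cdot+2\pi l)=1$. Let $\cD$ be the operator with multiplier $h\chi(h\xi)/\hat g(\xi)$. Then $(\cD g)(jh)=\delta_{j0}$, and $\cD$ annihilates functions of period $h$ and mean zero. By \eqref{eq:mult} and the choice of $b_1$, $\cD f\preceq\Lambda^{3/2}\sup_S|f|$.

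Put $\Psi_j(p)=(\cD v_p)(jh)$ for $j\in\Z$, and $\Psi=(\Psi_j)_{j\in\cJ}$. All $|\Psi_j|$ are at most $1$, and \eqref{eq:ridge} gives
$$\|\Psi(0)\|_\infty\preceq\Lambda^{-5/2},\qquad\|D\Psi-\mathrm{Id}\|_{\ell^\infty\to\ell^\infty}\preceq\Lambda^{-1/2}.$$
For large $C_1$ these norms are at most $\tau/4$ and $1/2$, respectively. By the contraction principle, $\Psi([-\tau,\tau]^\cJ)$ contains $[-\tau/4,\tau/4]^\cJ$. Also $|\det D\Psi|\le(3/2)^n$.

\medskip\noindent{\bf Step 2: recovering $v_p$.}
Fix a smooth $\psi$ supported in $(-\frac\pi2,\frac\pi2)$ and equal to $1$ on $[-1,1]$. For a Schwartz function $f$, Poisson summation shows that the multiplier $\psi(h\xi)$ annihilates
$$f-\sum_{j\in\Z}(\cD f)(jh)\,g(\cdot-jh).$$
By dominated convergence the same holds for $f=v_p$. In that case the displayed function is $\preceq1$ on $S$, and its derivative is obtained by applying the multiplier $i\xi(1-\psi(h\xi))$. By \eqref{eq:mult} this derivative is $\preceq e^{-b_1/h}\le R^{-8}$. On $[0,R+1]$ the terms with $j\notin\cJ$ contribute $\preceq R^{-d}$ to it. Therefore
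$$v_p'(t)=\sum_{j\in\cJ}\Psi_j(p)\,g'(t-jh)+o(\beta),\qquad0\le t\le R+1 .$$
By Step 1, the volume in the lemma is at least $(2/3)^n\vol(\cQ)$, where
$$\cQ=\Big\{q\in[-\tau/4,\tau/4]^\cJ:\ \Big|\sum_{j\in\cJ}q_jg'(t-jh)\Big|\le\beta/4\text{ on }[0,R+1]\Big\}.$$

\medskip\noindent{\bf Step 3: the volume of $\cQ$.}
Let $(q_j)_{j\in\Z}$ be the centred stationary Gaussian sequence with
$$\E q_0q_j=\frac h{2\pi}\int_{-\pi/h}^{\pi/h}\varsigma(\xi)^2e^{ijh\xi}d\xi,\qquad\varsigma(\xi)=\Lambda^{-5}\min(1,e^{b|\xi|-L}),$$
and let $W(t)=\sum_{j\in\Z}q_jg'(t-jh)$. By Poisson summation, $\sum_jg^{(\nu)}(t-jh)e^{ijh\xi}\preceq e^{-b|\xi|}$ for $|\xi|\le\pi/h$ and $\nu=1,2$. So $W(t)$ and $W'(t)$ have standard deviations $\preceq\beta/\Lambda$.

On a unit interval $\sup|W|\le\int(|W|+|W'|)$, which by Jensen's inequality has a Gaussian tail on the same scale. A union bound shows that, with probability $1-o(1)$, $|W|\le\beta/8$ on $[0,R+1]$ and $\max_{j\in\cJ}|q_j|\le\tau/4$. The supremum over $[0,R+1]$ of the part of $W$ with $j\notin\cJ$ has mean $\preceq R^{-d}$. Hence $(q_j)_{j\in\cJ}\in\cQ$ with probability at least $1/2$.

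By the Kolmogorov--Szeg\H o prediction formula \cite{gs}, the conditional standard deviation of $q_j$, given any set of earlier terms, is at least
$$\exp\Big(\frac h{2\pi}\int_{-\pi/h}^{\pi/h}\log\varsigma\Big)=\Lambda^{-5}\exp\Big(-\frac{hL^2}{2\pi b}\Big).$$
So the density of $(q_j)_{j\in\cJ}$ is at most the $(-n)$th power of this number. Thus $\vol(\cQ)\ge\frac12\Lambda^{-5n}\exp(-nhL^2/2\pi b)$, and the lemma follows.
\end{proof}

\subsection{Completion of the proof}

Let $p$ be as in Lemma \ref{flat}, and consider the thin tube
$$\mathcal N=\{(t,y):0\le t\le R+1,\ |y-y(t)|\le\beta\}.$$
By Cauchy's estimates, $y'(t)$ and $\partial_t\nabla_y\tilde U$ are $o(1)$ there, and the Hessian of $\tilde U$ in $y$ is $-A\,\mathrm{Id}+o(1)$. Also $\partial_t\tilde U(t,y(t))=v_p'(t)$. By \eqref{eq:tilde}, the flow in $\mathcal N$ satisfies
$$\dot t=\beta-v_p'(t)+o(\beta)\in[\beta/2,2\beta],\qquad\dot y=A(y-y(t))+o(\beta).$$
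Hence $|y-y(t)|$ strictly increases along the flow on the lateral boundary of $\mathcal N$. The backward flow from any point of $\mathcal N$ therefore stays in $\mathcal N$ until it reaches $\{t=0\}$.

Almost every point of $\R^d$ belongs to a cell, so some point of $\mathcal N$ with $t>R$ does. That cell contains the backward flow curve of the point. It thus has diameter greater than $R$ and meets $B(0,2)$.

The regions allowed for the different $z_j$ in \eqref{eq:row} are disjoint subsets of $\cT$. Integrating over $p$ and $(\omega_j)$, we see that the stars of $\cT$ form such a configuration with conditional probability at least
$$e^{-\vol(\cT)}\big(\kappa_{d-1}\Lambda^{-4(d-1)}\big)^n\Lambda^{-6n}\exp\Big(-\frac{nhL^2}{2\pi b}\Big).$$
Here $n\log\Lambda=o(RL^2/r)$. Together with Lemma \ref{quiet}, this shows that the event in Theorem \ref{lower} has probability at least
$$\exp\Big[-(1+C\eta)R\Big(\kappa_{d-1}r^{d-1}+\frac{L^2}{2\pi r}\Big)\Big]=\exp\big[-(1+C\eta)\gamma_dRL^{2-2/d}\big],$$
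where $C$ depends only on $d$. Since $\eta$ is arbitrary, Theorem \ref{lower} follows. \qed

\end{document}
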